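\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Xint#1{\mathchoice
  {\XXint\displaystyle\textstyle{#1}}%
  {\XXint\textstyle\scriptstyle{#1}}%
  {\XXint\scriptstyle\scriptscriptstyle{#1}}%
  {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
  \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
    \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\avgint{\Xint-}

\begin{document}

\title[Reverse H\"older by halving]{A short proof of the reverse H\"older inequality for strong weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the dimension-free reverse H\"older inequality of Luque, P\'erez and Rela for strong $A_p^*$ weights and general measures, with a larger range of exponents. We cut rectangles into halves of equal measure and check that one explicit integral does not increase. No covering lemma or level set estimate is needed. Moving the cut gives the full range of integrability for $A_1^*$ weights, with the best constant, and a dimension-free inequality in terms of the Fujii--Wilson constant.
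\end{abstract}

\maketitle

\section{Introduction and Main Results}

The subject of this note is the reverse H\"older inequality (RHI) for strong Muckenhoupt weights proved by Luque, P\'erez and Rela in \cite{LPR}. We first fix the measures and the weights involved.

Throughout, $\mu$ is a nonnegative Radon measure on $\mathbb{R}^n$ such that
\begin{equation}\label{eq:null}
\mu(\{x: x_i=a\})=0\qquad\text{for all } a\in\mathbb{R},\ 1\le i\le n.
\end{equation}
This is the setting of \cite{LPR}. The statements there refer to non-atomic measures, with the convention that coordinates are chosen so that \eqref{eq:null} holds, as is always possible by \cite{MMNO}. Remark \ref{rem:null} shows that the convention cannot be dropped. No doubling or product structure is assumed.

Rectangles are bounded, have sides parallel to the axes and have positive measure. By \eqref{eq:null}, their boundaries can be ignored. A weight is a nonnegative locally integrable function $w$, and we write $w(R)=\int_R w\,d\mu$ and $w_R=\avgint_R w\,d\mu=w(R)/\mu(R)$. For $1<p<\infty$, the class $A_p^*$ consists of the a.e.\ positive weights for which
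\[
[w]_{A_p^*}:=\sup_R\ w_R\left(\avgint_R w^{-1/(p-1)}\,d\mu\right)^{p-1}<\infty,
\]
where $R$ runs over all rectangles. For such a weight $\log w$ is locally integrable, and Jensen's inequality gives
\begin{equation}\label{eq:exp}
[w]^{exp}_{A_\infty^*}:=\sup_R\ w_R\,\exp\left(-\avgint_R\log w\,d\mu\right)\le [w]_{A_p^*}.
\end{equation}
The constant $[w]_{A_1^*}$ and the Fujii--Wilson constant $[w]_{A_\infty^*}$ are the least numbers such that, for every rectangle $R$,
\[
w_R\le [w]_{A_1^*}\,w\quad\text{a.e.\ on }R,
\qquad
\int_R M_s(w\chi_R)\,d\mu\le [w]_{A_\infty^*}\,w(R).
\]
Here $M_sf(x)=\sup_{R\ni x}\avgint_R|f|\,d\mu$ is the strong maximal function.

The classical RHI of Muckenhoupt \cite{M} and Coifman and Fefferman \cite{CF} comes from a Calder\'on--Zygmund decomposition, which brings in the dimension. We know of two routes to a dimension-free inequality for rectangles and general measures. The proof in \cite{LPR} starts from the multidimensional rising sun lemma of Korenovskyy, Lerner and Stokolos \cite{KLS}, itself proved by a stopping construction and a differentiation theorem. The lemma is applied at every height to compare two level sets of $w$. The comparison is then integrated, and a term is absorbed. The proof of Beznosova and Reznikov \cite{BR} imports two results of Vasyunin \cite{V}: his locally concave Bellman function, which is defined through an implicit equation, and a splitting lemma that keeps line segments inside a nonconvex domain. It yields the exact range of exponents for $A_p^*$, which we do not pursue; see also \cite{Kor}.

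The main result is \cite[Theorem 1.2]{LPR}, which we prove in a somewhat stronger form.

\begin{theorem}\label{thm:main}
Let $w\in A_p^*$, $1<p<\infty$. For every rectangle $R$ and every $0<\varepsilon\le \frac{1}{2^{p+2}[w]_{A_p^*}}$,
\begin{equation}\label{eq:RHI}
\avgint_R w^{1+\varepsilon}\,d\mu\le 2\left(\avgint_R w\,d\mu\right)^{1+\varepsilon}.
\end{equation}
More generally, \eqref{eq:RHI} holds for every a.e.\ positive weight with $[w]^{exp}_{A_\infty^*}<\infty$ and every $0<\varepsilon\le 1/(6[w]^{exp}_{A_\infty^*})$.
\end{theorem}

The proof uses none of the results just described. We halve the measure of $R$ repeatedly, taking the coordinate directions in turn. This gives a single sequence of partitions, which depends neither on a height nor on the weight. A derivative in one variable then shows that an explicit integral does not increase along the sequence. Apart from calculus and \eqref{eq:exp}, we use only Fatou's lemma and the density of Lipschitz functions in $L^1(\mu)$. We never need to know beforehand that $w^{1+\varepsilon}$ is integrable, so there is no truncation either.

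Several ingredients have precedents. The scheme of cutting, monotonicity and Fatou's lemma is that of Bellman function proofs, and \cite{BR} is the closest earlier work. Using the running maximum as a variable is a familiar device for martingale maximal inequalities; see \cite{Bu,ABPST}. Grids with cells of equal measure appear in \cite{MMNO} and \cite[Section 4]{LPR}, and bisection in one coordinate at a time is used to obtain dimension-free bounds for Lebesgue measure in \cite{BDG}. That median cuts make cells small on average is known from the study of median trees in statistics \cite[Chapter 20]{DGL}, \cite{BD}. Our contribution is the elementary function \eqref{eq:phi}, for which plain halving is enough.

With a different cut, the same scheme proves the second main result of \cite{LPR}.

\begin{theorem}\label{thm:A1}
Let $A=[w]_{A_1^*}<\infty$. For every rectangle $R$ and every $1<r<A/(A-1)$,
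\[
\avgint_R w^r\,d\mu\le \frac{A^{1-r}}{1-(r-1)(A-1)}\left(\avgint_R w\,d\mu\right)^r.
\]
\end{theorem}

In \cite[Theorem 1.3]{LPR} the numerator is $r$. The smaller numerator $A^{1-r}$ is best possible. For Lebesgue measure the sharp inequality is due to Bojarski, Sbordone and Wik \cite{BSW} on the line and to Kinnunen \cite{Kin} in $\mathbb{R}^n$. The same range of exponents is available under a weaker hypothesis.

\begin{theorem}\label{thm:FW}
Let $F=[w]_{A_\infty^*}<\infty$. For every rectangle $R$ and every $1<r<F/(F-1)$,
\[
\avgint_R w^r\,d\mu\le \frac{1}{1-(r-1)(F-1)}\left(\avgint_R w\,d\mu\right)^r.
\]
\end{theorem}

This removes from \cite[Theorem 4.6]{LPR} both the dependence on $n$ and the additional hypothesis that a dyadic maximal function controls $w$. On the line this range was found by Parissis and Rela \cite{PR}, who also consider strong weights for product measures. We have not found the statement for general measures on $\mathbb{R}^n$ in the literature.

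Section \ref{sec:Ap} contains the whole proof of Theorem \ref{thm:main}. Theorems \ref{thm:A1} and \ref{thm:FW} are treated in Sections \ref{sec:A1} and \ref{sec:FW}.

\section{Dimension-free RHI for \texorpdfstring{$A_p^*$}{Ap} by halving}\label{sec:Ap}

Fix a rectangle $R$ and put $\mathcal P_0=\{R\}$. We obtain $\mathcal P_{k+1}$ by cutting each $Q\in\mathcal P_k$ into two rectangles $Q_-$ and $Q_+$ with a hyperplane $\{x_i=a_Q\}$, where $i\equiv k+1 \pmod n$. For $f\in L^1(R,\mu)$, let $f_k$ be the function equal to $f_Q$ on each $Q\in\mathcal P_k$.

\begin{lemma}\label{lem:conv}
If there is $\theta<1$ such that $\mu(Q_\pm)\le\theta\mu(Q)$ for all cuts, then $f_k\to f$ in $L^1(R,\mu)$.
\end{lemma}

\begin{proof}
Let $\ell_i(Q)$ be the length of the $i$-th side of $Q$. A cut of that side gives
\[
\mu(Q_-)\ell_i(Q_-)+\mu(Q_+)\ell_i(Q_+)\le\theta\mu(Q)\ell_i(Q),
\]
while for any other cut the left-hand side equals $\mu(Q)\ell_i(Q)$. So $\sum_{Q\in\mathcal P_k}\mu(Q)\ell_i(Q)$ is multiplied by at most $\theta$ every $n$ steps. If $f$ is Lipschitz, it follows that
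\[
\int_R|f-f_k|\,d\mu\le \operatorname{Lip}(f)\sum_{i=1}^n\sum_{Q\in\mathcal P_k}\mu(Q)\ell_i(Q)\longrightarrow0 .
\]
This suffices, since Lipschitz functions are dense in $L^1(R,\mu)$ and the maps $f\mapsto f_k$ are linear contractions of that space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:exp} and $2^{p+2}>6$, it is enough to prove the second assertion. Let $A=[w]^{exp}_{A_\infty^*}$ and $0<\varepsilon\le 1/(6A)$. For $t,\lambda>0$ define
\begin{equation}\label{eq:phi}
\varphi(t,\lambda)=2t\lambda^{\varepsilon}-\frac{\lambda^{1+\varepsilon}}{2A}\left(1+\log\frac{2At}{\lambda}\right).
\end{equation}
Since $1+\log z\le z$, we have $\varphi(t,\lambda)\ge t\lambda^\varepsilon$.

For a rectangle $Q$, put $\Phi_Q(\lambda)=\avgint_Q\varphi(w,\lambda)\,d\mu$. We claim that
\begin{equation}\label{eq:mono}
\Phi_Q(w_Q)\le 2w_Q^{1+\varepsilon}
\quad\text{and}\quad
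\Phi_Q\text{ is nonincreasing on }[\tfrac12w_Q,w_Q].
\end{equation}
For $\lambda$ in this interval, $y=2w_Q/\lambda$ lies in $[2,4]$, and
\[
L:=\avgint_Q\log\frac{2Aw}{\lambda}\,d\mu\ge\log y\ge\frac y3 .
\]
The first inequality is the definition of $A$. The second holds at $y=2$ and $y=4$ because $\log2>2/3$, and in between by concavity. As $L>0$, the first part of \eqref{eq:mono} follows. So does the second, because
\[
\Phi_Q'(\lambda)=\lambda^\varepsilon\left(\varepsilon y-\frac{\varepsilon+(1+\varepsilon)L}{2A}\right)
\le\frac{\lambda^\varepsilon}{2A}\left(\frac y3-L\right)\le0 .
\]

Now choose all the cuts so that $\mu(Q_\pm)=\mu(Q)/2$. This is possible since $a\mapsto\mu(Q\cap\{x_i\le a\})$ is continuous by \eqref{eq:null}. Then $w_{k+1}\le2w_k$. Let
\[
m_k=\max(w_0,\dots,w_k).
\]
On each $Q\in\mathcal P_{k+1}$ the functions $m_k$ and $m_{k+1}$ are constant, and either they are equal or $\frac12w_Q\le m_k<m_{k+1}=w_Q$. In both cases $\Phi_Q(m_{k+1})\le\Phi_Q(m_k)$ by \eqref{eq:mono}. Multiplying by $\mu(Q)$ and summing, we see that $\int_R\varphi(w,m_k)\,d\mu$ is nonincreasing in $k$. Since $m_0=w_R$,
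\[
\avgint_R w\,w_k^{\varepsilon}\,d\mu
\le\avgint_R w\,m_k^\varepsilon\,d\mu
\le\avgint_R\varphi(w,m_k)\,d\mu
\le\Phi_R(w_R)\le2w_R^{1+\varepsilon}.
\]
By Lemma \ref{lem:conv}, a subsequence of $(w_k)$ tends to $w$ almost everywhere on $R$, and Fatou's lemma gives \eqref{eq:RHI}.
\end{proof}

\begin{remark}\label{rem:null}
For $n\ge2$ and fixed axes, absence of atoms cannot replace \eqref{eq:null}. Given $0<\delta<1$, let $\mu$ be length on $\{0\}\times[0,1]$ plus $\delta$ times length on $\{1\}\times[0,1]$. Let $w=1$ on the first segment and $w=1/\delta$ on the second. On any rectangle, either $w$ is a.e.\ constant or its average is $2/(1+\delta)$. Hence $[w]_{A_p^*}\le[w]_{A_1^*}\le2$. But on a rectangle containing both segments, the average of $w^{1+\varepsilon}$ is $(1+\delta^{-\varepsilon})/(1+\delta)$. For each $\varepsilon>0$, this is unbounded as $\delta\to0$.
\end{remark}

\section{Full range and best constant for \texorpdfstring{$A_1^*$}{A1} weights}\label{sec:A1}

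Halving allows an average to double in one step. To reach the full range of exponents, we move the cut so that averages grow by a factor as close to $1$ as we like. We keep the notation $w_k$ and $m_k$. From now on we assume $w_R>0$, since otherwise there is nothing to prove. For $r,\gamma>1$ let
\[
\psi(t,\lambda)=rt\lambda^{r-1}-\gamma(r-1)\lambda^r .
\]
Since $\partial_\lambda\psi=r(r-1)\lambda^{r-2}(t-\gamma\lambda)$, the function $\psi(t,\cdot)$ is nonincreasing on $[t/\gamma,\infty)$.

\begin{lemma}\label{lem:tilt}
For any weight $w$ and any $r,\gamma>1$, the cuts can be chosen so that $w_k\to w$ in $L^1(R,\mu)$ and, for all $k$,
\begin{equation}\label{eq:psi}
\avgint_R\psi(w_k,m_k)\,d\mu\le w_R^r .
\end{equation}
\end{lemma}

\begin{proof}
If $w_Q=0$, halve $Q$ as before. Otherwise halve it with respect to the signed measure $(\gamma w_Q-w)\,d\mu$, which is again possible by \eqref{eq:null} and the intermediate value theorem. Thus
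\[
\gamma w_Q\,\mu(Q_\pm)-w(Q_\pm)=\frac{\gamma-1}{2}\,w_Q\,\mu(Q).
\]
In both cases $\mu(Q_\pm)\ge\frac{\gamma-1}{2\gamma}\mu(Q)$ and $w_{Q_\pm}\le\gamma w_Q$. The first inequality lets us apply Lemma \ref{lem:conv} with $\theta=\frac{\gamma+1}{2\gamma}$. The second gives $w_{k+1}/\gamma\le m_k\le m_{k+1}$, and therefore
\[
\int_R\psi(w_{k+1},m_{k+1})\,d\mu\le\int_R\psi(w_{k+1},m_k)\,d\mu=\int_R\psi(w_k,m_k)\,d\mu .
\]
The equality holds because $\psi$ is affine in $t$ and $m_k$ is constant on each rectangle of $\mathcal P_k$. As $\psi(w_R,w_R)\le w_R^r$, induction gives \eqref{eq:psi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A1}]
The condition on $r$ says that
\[
r-(r-1)A=1-(r-1)(A-1)>0.
\]
Take $\gamma>1$ with $r-\gamma(r-1)A>0$, and the cuts of Lemma \ref{lem:tilt}. The $A_1^*$ condition gives $m_k\le Aw$ a.e.\ on $R$. Averaging over the rectangles of $\mathcal P_k$, we get $w_k\le m_k\le Aw_k$. Hence
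\[
\psi(w_k,m_k)\ge\psi(w_k,Aw_k)=A^{r-1}\bigl(r-\gamma(r-1)A\bigr)w_k^r .
\]
Insert this in \eqref{eq:psi}, apply Fatou's lemma along a subsequence, and then let $\gamma\to1$.
\end{proof}

\section{The case of the Fujii--Wilson constant}\label{sec:FW}

Here the pointwise bound $m_k\le Aw_k$ is replaced by an integrated one. It comes from localizing the maximal function, as in \cite[Lemma 2.2]{HPR}.

\begin{proof}[Proof of Theorem \ref{thm:FW}]
Take $\gamma>1$ with $r-\gamma(r-1)F>0$, and the cuts of Lemma \ref{lem:tilt}. Put $d_0=m_0^{r-1}$ and $d_j=m_j^{r-1}-m_{j-1}^{r-1}$ for $j\ge1$. Let $j\le k$ and $Q\in\mathcal P_j$. On $Q$ the function $d_j$ is a nonnegative constant. If this constant is positive, then $m_j=w_j$ on $Q$, so that
\[
m_k=\max(w_j,\dots,w_k)\le M_s(w\chi_Q)\qquad\text{on }Q.
\]
Since $w(Q)=\int_Qw_k\,d\mu$, in every case we have $\int_Q m_kd_j\,d\mu\le F\int_Q w_kd_j\,d\mu$. Summing over $Q\in\mathcal P_j$ and $0\le j\le k$ yields
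\[
\int_R m_k^r\,d\mu\le F\int_R w_k\,m_k^{r-1}\,d\mu .
\]
Together with \eqref{eq:psi}, this gives
\[
\bigl(r-\gamma(r-1)F\bigr)\avgint_R w_k\,m_k^{r-1}\,d\mu\le w_R^r .
\]
Now use $m_k\ge w_k$, apply Fatou's lemma along a subsequence, and let $\gamma\to1$.
\end{proof}

\begin{remark}
The usual power weights show sharpness. Let $\mu$ be Lebesgue measure restricted to $R=[0,1]^n$, let $A>1$ and let $w(x)=x_1^{1/A-1}$. Then $[w]_{A_\infty^*}\le[w]_{A_1^*}=A$ and $w_R=A$. The average of $w^r$ over $R$ is $A/(1-(r-1)(A-1))$ for $1<r<A/(A-1)$, and it is infinite at $r=A/(A-1)$. So equality holds in Theorem \ref{thm:A1}, and the range of $r$ cannot be enlarged in either Theorem \ref{thm:A1} or Theorem \ref{thm:FW}.
\end{remark}

\end{document}
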